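\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of the English--Spiro Theorem\\ on Generalized Tur\'an Numbers of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,T,\F)$ denote the largest number of copies of $T$ in an $\F$-free graph on $n$ vertices. Using a new Helly theorem, English and Spiro showed that if $T$ is a tree with at least one edge and $k\ge 0$ is an integer, then $\ex(n,T,\F)$ is either $\Omega(n^{k+1})$ or $O(\ex(n,\F)^k)$, and they gave a criterion for which bound holds. We give a short proof of this theorem, including the criterion. It consists of a leaf-deletion induction in the style of Alon and Shikhelman, followed by one application of the sunflower lemma. The proof applies equally to forests without isolated vertices.
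\end{abstract}

\section{Introduction}
\subsection{Generalized Tur\'an Problems}

For a graph $H$ and a family of graphs $\F$, the generalized Tur\'an number $\ex(n,H,\F)$ records how many copies of $H$ an $\F$-free graph on $n$ vertices can contain. Counting edges gives the usual Tur\'an number $\ex(n,\F)=\ex(n,K_2,\F)$. The general theory of this function goes back to Alon and Shikhelman~\cite{AS}, who settled the order of magnitude when one tree is counted and another is forbidden.

\begin{theorem}[\cite{AS}]\label{thm:AS}
For any two trees $T$ and $F$, the function $\ex(n,T,F)$ is either zero for large $n$ or has the order of an integer power of $n$.
\end{theorem}

Letzter~\cite{L} removed the assumption that $T$ is a tree, and Huynh and Wood~\cite{HW} counted forests in a range of sparse graph classes. For general $\F$, F\"uredi and K\"undgen~\cite{FK} bounded the number of stars in terms of $\ex(n,\F)$. English and Spiro~\cite{ES} (see also their earlier preprint~\cite{ES0}) obtained a bound of this kind for all trees. It involves the following graphs.

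\begin{definition}
For a graph $H$, a set $R\subseteq V(H)$ and an integer $q\ge1$, let $H_R^q$ be formed from $q$ disjoint copies of $H$ by identifying, for each $x\in R$, the $q$ copies of $x$. For $k\ge1$, let $\F_{H,k}^q$ consist of those $H_R^q$ for which $H-R$ has $k$ or more components.
\end{definition}

Our purpose is to give a short proof of the next result. For trees it is the main theorem of English and Spiro~\cite[Theorem 1.3]{ES}, and allowing forests costs nothing in our argument.

\begin{theorem}\label{thm:main}
Let $T$ be a forest without isolated vertices, let $\F$ be a family of graphs, and let $k\ge0$ be an integer. If for some $q$ all $\F$-free graphs are $\F_{T,k+1}^q$-free, then
\[
\ex(n,T,\F)=O_{T,k,q}\big(\ex(n,\F)^k\big).
\]
Otherwise,
\[
\ex(n,T,\F)=\Omega_{T,k}(n^{k+1}).
\]
\end{theorem}

The only tree not covered is $K_1$, which is also excluded in the proof of English and Spiro~\cite[Theorem 4.1]{ES}. This exception is necessary: for $T=K_1$, $k=1$ and $\F=\{K_2\}$, the family $\F_{T,2}^q$ is empty, yet $\ex(n,T,\F)=n$ and $\ex(n,\F)=0$.

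\subsection{Separated Copies}

The substance of Theorem~\ref{thm:main} is the upper bound. The proof in~\cite{ES} associates with each copy of $T$ the system of subtrees that can be re-embedded in many ways. By building sunflowers on these subtrees and gluing them together, it verifies the hypothesis of an edge version of the Helly theorem for trees. This yields $k$ edges piercing the system, and a further counting argument shows that the images of these edges nearly determine the copy.

Our proof needs no subtree systems, Helly theorem or gluing. It is closest to the proof of Theorem~\ref{thm:AS} in~\cite[Section 5]{AS}, from which we take the plan of fixing a random partition and then deleting leaves one at a time. There the host graph has linearly many edges, and a graph $T_R^q$ is built during the induction, with a pigeonhole step that passes from $q^2$ copies to $q$. We make two changes. First, we measure the count against the number of edges of the host, so that no sparsity is needed. Second, the induction only has to produce many copies of $T$ such that \emph{each pair} differs on a subforest with more than $k$ components. This property survives any extension to a new leaf, so the number of copies sought never changes. A single use of the sunflower lemma at the end then gives a member of $\F_{T,k+1}^q$.

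\subsection{Organization, Notation, and Conventions}

Section~\ref{sec:prelim} contains the lower bound and two standard tools. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and close with some remarks in Section~\ref{sec:remarks}.

Subgraphs need not be induced, and $v(G)$ and $e(G)$ are the numbers of vertices and edges of $G$. As in~\cite{ES}, members of $\F$ are assumed to have an edge, so that $\ex(n,T,\F)$ is defined. Throughout, $T$ is a forest with $t\ge1$ vertices. We use $x,y$ for vertices of $T$ and $v$ for vertices of the host graph $G$.

\section{Preliminaries}\label{sec:prelim}

The lower bound comes from the same construction as in~\cite{AS,ES}.

\begin{proposition}\label{prop:lower}
Let $k\ge0$ and $n\ge t$. If some $\F$-free graph contains a member of $\F_{T,k+1}^n$, then $\ex(n,T,\F)\ge\lfloor n/t\rfloor^{k+1}$.
\end{proposition}

\begin{proof}
Let $T_R^n$ be this member, and put $p=\lfloor n/t\rfloor$. The graph $T_R^n$ is $\F$-free and has at least $n$ vertices, while $T_R^p$ has at most $n$. Hence there is an $\F$-free graph $G$ on exactly $n$ vertices with $T_R^p\subseteq G\subseteq T_R^n$. Choosing one of the $p$ duplicates of each component of $T-R$ gives at least $p^{k+1}$ copies of $T$ in $G$.
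\end{proof}

For the upper bound it is convenient to give each vertex of $T$ its own part of $G$.

\begin{definition}
Let $(V_x)_{x\in V(T)}$ be pairwise disjoint sets of vertices of a graph $G$. A \textbf{placement} of $T$ is a map $\phi:V(T)\to V(G)$ such that $\phi(x)\in V_x$ for all $x\in V(T)$ and $\phi(x)\phi(y)\in E(G)$ for all $xy\in E(T)$.
\end{definition}

\begin{lemma}\label{lem:partition}
If $G$ contains $N$ copies of $T$, then the sets $V_x$ can be chosen so that there are at least $t^{-t}N$ placements of $T$.
\end{lemma}

\begin{proof}
Put each vertex of $G$ into one of the $t$ sets, uniformly and independently. For each copy of $T$, fix an isomorphism from $T$ onto it. These $N$ maps are distinct, and each is a placement with probability $t^{-t}$.
\end{proof}

The only result we quote without proof is the sunflower lemma of Erd\H{o}s and Rado.

\begin{lemma}[\cite{ER}]\label{lem:sunflower}
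Let $t\ge1$ and $q\ge2$. Among any more than $t!(q-1)^t$ distinct sets of size $t$, there are $q$ sets whose pairwise intersections all equal the same set $K$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the upper bound in the following explicit form.

\begin{theorem}\label{thm:count}
Suppose $T$ has no isolated vertices, and let $k\ge0$ and $q\ge2$ be integers. An $\F_{T,k+1}^q$-free graph $G$ with at least one edge contains at most $(tq)^{t^2}(2e(G))^k$ copies of $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that all $\F$-free graphs are $\F_{T,k+1}^q$-free. Since $T_R^1\subseteq T_R^2$, we may assume $q\ge2$. An $\F$-free graph on $n$ vertices has at most $\ex(n,\F)$ edges, and an edgeless one contains no copy of $T$, so Theorem~\ref{thm:count} gives the upper bound. If there is no such $q$, then Proposition~\ref{prop:lower} applies for every $n\ge t$ and gives the lower bound.
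\end{proof}

\noindent\textbf{Proof Intuition for Theorem~\ref{thm:count}.}
Let $x$ be a leaf of $T$ with neighbor $y$. If the image of $y$ has few neighbors in $V_x$, then deleting $x$ changes the count by only a constant factor. If it has many, then we pay a factor of $e(G)$ to specify the image of the edge $xy$. In return, $y$ is now fixed while $x$ can still move, so $\{x\}$ supplies one of the $k+1$ components we are looking for.

\subsection{Formal Details}

\begin{definition}
For placements $\phi,\psi$ of $T$, let $c(\phi,\psi)$ be the number of components of the subforest of $T$ induced by $\{x:\phi(x)\ne\psi(x)\}$. A sequence $\phi_1,\dots,\phi_s$ of placements, with repetition allowed, is \textbf{$k$-separated} if $c(\phi_i,\phi_j)>k$ for all $i\ne j$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $s\ge2$, $k\ge-1$ and $m\ge1$ be integers. Let $G$ have at most $m$ vertices and at most $m$ edges, and let $(V_x)_{x\in V(T)}$ be pairwise disjoint subsets of $V(G)$. If there is no $k$-separated sequence of $s$ placements of $T$, then $T$ has at most $s^tm^k$ placements.
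\end{lemma}

\begin{proof}
We use induction on $t$, for all $k$ and all choices of the sets at once. We may assume that a placement exists. Repeating it $s$ times gives a $(-1)$-separated sequence, so $k\ge0$.

Suppose first that $T$ has no edges. At most $k$ of the sets $V_x$ have size $s$ or more, as otherwise we could choose $s$ placements that take distinct values at each of $k+1$ vertices and agree elsewhere. The number of placements is therefore $\prod_x|V_x|\le s^tm^k$.

Now let $x$ be a leaf of $T$ with neighbor $y$. For $v\in V_y$, let $d(v)$ be the number of neighbors of $v$ in $V_x$, and let $a(v)$ be the number of placements of $T-x$ that send $y$ to $v$. Discard from $V_y$ the vertices with $d(v)=0$, which no placement of $T$ uses.

\begin{claim}\label{cl:all}
We have $\sum_{v\in V_y}a(v)\le s^{t-1}m^k$.
\end{claim}

Otherwise, induction gives a $k$-separated sequence of $s$ placements of $T-x$. Extend each of them to $x$ arbitrarily. Adding a leaf cannot merge two components, so the sequence remains $k$-separated, a contradiction.

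\begin{claim}\label{cl:large}
If $d(v)\ge s$, then $a(v)\le s^{t-1}m^{k-1}$.
\end{claim}

Otherwise, induction with $\{v\}$ in place of $V_y$ gives a $(k-1)$-separated sequence of $s$ placements of $T-x$, all sending $y$ to $v$. Extend them to $x$ using $s$ distinct neighbors of $v$ in $V_x$. Any two of the extensions agree at $y$ and differ at $x$, so $\{x\}$ is an additional component of the subforest on which they differ. The sequence is now $k$-separated, again a contradiction.

\medskip
Since $\sum_v d(v)\le e(G)\le m$, the two claims show that the number of placements of $T$ is
\[
\sum_{d(v)<s}d(v)a(v)+\sum_{d(v)\ge s}d(v)a(v)\le (s-1)\cdot s^{t-1}m^k+m\cdot s^{t-1}m^{k-1}=s^tm^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
No copy of $T$ uses an isolated vertex of $G$, so we may delete all such vertices. Then $m:=2e(G)$ bounds both $v(G)$ and $e(G)$. Choose the sets $V_x$ as in Lemma~\ref{lem:partition}, and put $s:=t!\,q^t$.

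Suppose there is a $k$-separated sequence of $s$ placements. Its terms are distinct because $k\ge0$, and their images are distinct $t$-sets because the $V_x$ are disjoint. By Lemma~\ref{lem:sunflower}, there are $q$ terms $\phi_1,\dots,\phi_q$ whose images pairwise intersect in the same set $K$. Let $R=\{x:K\cap V_x\ne\emptyset\}$. The vertices $\phi_1(x),\dots,\phi_q(x)\in V_x$ are all equal when $x\in R$ and all distinct when $x\notin R$, so these $q$ copies of $T$ form a copy of $T_R^q$. Moreover, $T-R$ has $c(\phi_1,\phi_2)\ge k+1$ components. This is impossible, as $G$ is $\F_{T,k+1}^q$-free.

Lemma~\ref{lem:key} therefore shows that there are at most $s^tm^k$ placements. By the choice of the sets $V_x$ and the inequality $t\cdot t!\le t^t$, the number of copies of $T$ in $G$ is at most $t^ts^tm^k\le(tq)^{t^2}(2e(G))^k$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

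At the price of a worse constant, the sunflower lemma can be replaced by the pigeonhole step from~\cite{AS}. Call a sequence of placements a \textbf{flower} if, at each vertex of $T$, its values are all equal or all distinct. If Lemma~\ref{lem:key} forbids only $k$-separated flowers of length $s$, then it holds with $s^{2^t-1}$ in place of $s^t$. Indeed, the edgeless case and the proof of Claim~\ref{cl:large} already produce flowers. For Claim~\ref{cl:all}, apply induction with $s^2$ in place of $s$, extend arbitrarily, and keep $s$ terms whose values at $x$ are all equal or all distinct. Both claims then hold with $s^{2^t-2}$ in place of $s^{t-1}$. For $k\ge0$, a $k$-separated flower of length $q$ forms a member of $\F_{T,k+1}^q$, so we may take $s=q$.

The consequences of Theorem~\ref{thm:main} derived in~\cite[Section 2]{ES} use only its statement, so they too can be obtained without a Helly theorem. We have not reproved the separate refinement for paths in~\cite[Theorem 1.10]{ES}, where one factor of $\ex(n,\F)$ is replaced by $n$. It would be interesting to know whether separated sequences can simplify that proof, or help with the more general bound for paths proposed in~\cite[Conjecture 6.1]{ES}.

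\end{document}
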